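\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}_{\mathrm{fin}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cond}{cond}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
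\numberwithin{equation}{section}

\begin{document}
\title[Heights of abelian varieties of $\GL_2$-type]{Heights of abelian varieties of $\GL_2$-type and the product of their bad primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an abelian variety over $\Q$ of dimension $g$ and of product $\GL_2$-type, having $s$ primes of bad reduction with product $N_S$, has Faltings height $O_g(N_S\log^2(1+s))$, with an effective constant. This lowers the exponent of $N_S$ in von K\"anel's effective Shafarevich theorem from $24$ to $1$. We also give a bound that is uniform in the dimension: for a weight two newform of square level $N$ and trivial character, the height of the associated abelian variety is at most its dimension times $O_\eps(N^{1/2+\eps})$. The proof controls the congruences of a newform by comparing it only with forms having similar local components, and counts these forms by means of Manin symbols.
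\end{abstract}

\maketitle

\section{Introduction}
\subsection{Statement of results}
Let $A$ be an abelian variety over $\Q$ of dimension $g\geq 1$, let $S$ be its set of primes of bad reduction, and put $s=|S|$ and $N_S=\prod_{p\in S}p$. By a theorem of Faltings \cite{Fal}, $g$ and $S$ determine $A$ up to finitely many possibilities. The effective Shafarevich problem asks for a computable upper bound on the Faltings height $h(A)$ in terms of $g$ and $S$. Frey's height conjecture \cite{Frey}, in its version for abelian varieties, predicts that
\begin{equation}\label{eq:conj}
h(A)\ll_g \log N_S .
\end{equation}

One says that $A$ is of \emph{$\GL_2$-type} if $\End_\Q(A)\otimes\Q$ contains a number field of degree $g$, and of \emph{product $\GL_2$-type} if it is $\Q$-isogenous to a product of such varieties. These abelian varieties come from newforms, and von K\"anel \cite[Thm.\ B]{vK} used this to bound their stable height by
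\begin{equation}\label{eq:vK}
h_{\mathrm{st}}(A)\leq (3g)^{144g}N_S^{24}.
\end{equation}
For $g\geq 2$ we know of no published improvement of the exponent $24$.

In this paper we show that the height is essentially at most linear in $N_S$. Set
\[
\Psi(A)=N_S\prod_{p\,:\,A\text{ is not semistable at }p}\Big(1+\frac1p\Big).
\]

\begin{theorem}\label{thm:main}
If $A/\Q$ is of product $\GL_2$-type and of dimension $g$, then
\[
h(A)\ll_g \Psi(A)\log(1+s)\ll N_S\log^2(1+s).
\]
The implied constants are effective.
\end{theorem}

The second inequality is Mertens' estimate. Since $h_{\mathrm{st}}\leq h$, Theorem \ref{thm:main} replaces $N_S^{24}$ in \eqref{eq:vK} by $N_S(\log\log 10N_S)^2$, and by $N_S$ when the number of bad primes is bounded. It applies in particular to abelian schemes over $\Z[1/N_S]$ with real multiplication, and so to the integral points on Hilbert moduli schemes studied in \cite{vKK}.

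Our second result has no hidden dependence on the dimension. Let $f$ be a newform of weight two, level $N$ and nebentypus $\chi$, and let $A_f$ be the associated optimal quotient of $J_1(N)$. Let $q=q(f)$ be the least positive integer such that
\begin{equation}\label{eq:q}
N\mid q^2\qquad\text{and}\qquad \cond(\chi)\mid q.
\end{equation}

\begin{theorem}\label{thm:newform}
We have $h(A_f)\ll_\eps \dim(A_f)\,q^{1+\eps}$. In particular, if $N$ is a square and $\chi$ is trivial, then $h(A_f)\ll_\eps\dim(A_f)\,N^{1/2+\eps}$.
\end{theorem}

Both results follow from Theorem \ref{thm:precise} and Lemma \ref{lem:key} below. An elliptic curve $E$ with minimal discriminant $\Delta_E$ satisfies $\log|\Delta_E|\leq 12h(E)+O(1)$ \cite{Sil}, so the case $g=1$ of Theorem \ref{thm:main} has the following consequence.

\begin{corollary}\label{cor:ell}
For every elliptic curve $E/\Q$ with $s$ bad primes,
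\[
\log|\Delta_E|\ll \log(1+s)\prod_{p\text{ multiplicative}}p\prod_{p\text{ additive}}(p+1).
\]
\end{corollary}

An additive prime contributes at least $p^2$ to the conductor, but only $p+1$ here.

These bounds remain exponentially weaker than \eqref{eq:conj}, which we do not prove. Our argument loses about one unit of height for each newform that has to be told apart from $f$. When $N$ is prime and $\chi$ is trivial, a positive proportion of all forms of level $N$ have the same component at $N$ as $f$, so the method gives no exponent below $1$.

\subsection{Related works}
For elliptic curves, Frey \cite{Frey} related the height to the modular degree. Murty and Pasten \cite{MP} and von K\"anel \cite{vK} then bounded the modular degree, and obtained $h(E)\ll N^{1+\eps}$ in terms of the conductor $N$. Pasten \cite{Pas3} has recently sharpened this to $h(E)\ll N\log\log N$, and to $h(E)\ll N$ for curves that are semistable away from a fixed set of primes. In terms of $N_S$, the general bound has exponent $2$. Theorem \ref{thm:main} contains it, since $\Psi(E)\leq N$, but gives nothing new for semistable curves. Curves with integral $j$-invariant, for which $N_S\leq N^{1/2}$, are treated by way of Mordell's equation in \cite[Thm.\ 1.6]{Pas2}.

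Effective forms of the $abc$ conjecture have recently been announced; see the statements quoted in \cite[\S3.1]{Ten}. We do not use them. They would supersede Corollary \ref{cor:ell}, but we know of no way to deduce Theorem \ref{thm:main} for $g\geq2$ from them.

\subsection{Overview of the proof}
The height of $A_f$ is controlled by the denominator of the projector onto the $f$-part of $H^1(X_1(N),\Z)$. As in \cite{Pas1}, one can construct a multiple of this projector by annihilating the other newforms $f'$ one Galois orbit at a time, with polynomials in Hecke operators. Each $f'$ adds about $\log n(f')$ to the logarithm of the denominator, where $n(f')$ is the first index prime to $N$ at which $f$ and $f'$ differ. For fixed $g$ the level may be as large as $N_S^2$, so this cannot give an exponent below $2$.

We first apply a different operator. The representation generated by $f$ has vectors of principal level $q$, and these form a representation of $\GL_2(\Z/q\Z)$. Projection onto its constituents has denominator at most $q^4$, yet it annihilates every newform outside a family $\cF$ of at most $q^{1+\eps}$ forms. Families with prescribed local behaviour were counted by Weinstein \cite{Wei}. The technique of working in such a family, in place of the whole space of level $N$, is that of Petrow and Young \cite{PY} and of Hu, Petrow and Young \cite{HPY} in the subconvexity problem.

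This already proves Theorem \ref{thm:newform}. For Theorem \ref{thm:main} we also need to know that $n(f')$ is small for most $f'\in\cF$. For the full space of cusp forms, statements of this kind come from trace formulas \cite{MS,SZ}. Here we let the Hecke operators act on Manin symbols \cite{Man}, and estimate the Hilbert--Schmidt norm of the amplifier of Duke, Friedlander and Iwaniec \cite{DFI} from the character table of $\GL_2(\F_p)$.

\section{Background tools}
All newforms below are normalized and of weight two. For such a form $f$, we write $a_n(f)$ for its coefficients and $K\subset\C$ for the field that they generate, so that $[K:\Q]=\dim A_f$. Note that $q\mid N\mid q^2$, and that $q\geq4$ because $N\geq 11$. All implied constants are effective.

\subsection{Heights and isogenies}
If $\omega$ generates the invariant $g$-forms on the N\'eron model of $A$ over $\Z$, then we take
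\[
h(A)=-\frac12\log\Big|\int_{A(\C)}\omega\wedge\overline\omega\,\Big|.
\]
Other normalizations differ from this one by a constant multiple of $g$. The height is additive on products.

\begin{lemma}\label{lem:isog}
If $A$ and $B$ are $\Q$-isogenous of dimension $g$, then $h(A)\ll_g\max(1,h(B))$.
\end{lemma}
\begin{proof}
By the isogeny theorem of Masser and W\"ustholz, in the effective form \cite[Thm.\ 1.4]{GR}, there is a $\Q$-isogeny $\phi:B\to A$ with $\log\deg\phi\ll_g\log\max(2,h_{\mathrm{st}}(B))$. The N\'eron form of $A$ pulls back to a non-zero integer multiple of that of $B$, whence $h(A)\leq h(B)+\frac12\log\deg\phi$.
\end{proof}

\subsection{Modularity and conductors}
We quote the following consequence of Serre's modularity conjecture.

\begin{theorem}[Ribet \cite{Rib}, Khare--Wintenberger \cite{KW}]\label{thm:mod}
An abelian variety over $\Q$ of product $\GL_2$-type is $\Q$-isogenous to a product of varieties $A_f$.
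\end{theorem}

\begin{lemma}\label{lem:cond}
Let $g=\dim A_f$. The bad primes of $A_f$ are the primes dividing $q$, and
\[
\prod_{p^2\mid q}p^{v_p(q)}\ll_g1 .
\]
\end{lemma}
\begin{proof}
The conductor of $A_f$ is $N^g$ \cite{Car}, which gives the first claim. By \cite[Thm.\ 6.2]{BK}, its exponent at $p$ is $O_g(1)$, and is at most $2g$ if $p>2g+1$. Hence $v_p(q)\leq v_p(N)\ll_g1$, and $p^3\mid N$ forces $p\leq 2g+1$. If $p^2\mid\cond(\chi)$, then $p$ divides the order of $\chi$. As $\chi$ takes values in $K$, this forces $p-1\leq g$. By \eqref{eq:q}, every $p$ with $p^2\mid q$ falls under one of these two cases.
\end{proof}

\subsection{Modular curves}\label{sec:curves}
We recall some standard facts; see \cite[\S\S11, 12]{DI}. For a compact open subgroup $U\subset\GL_2(\Af)$, let $X_U$ be the compactification of $\GL_2(\Q)^+\backslash(\mathbb H\times\GL_2(\Af)/U)$. It is a compact Riemann surface, possibly disconnected. Let $U(m)$, $U_1(m)$ and $U_0(m)$ consist of the elements of $\GL_2(\widehat\Z)$ that are congruent modulo $m$ to $\mat1001$, $\mat1*0*$ and $\mat**0*$, respectively. Thus $X_{U_1(N)}=X_1(N)$.

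Holomorphic differentials on the curves $X_U$ are written $F(z,x)\,dz$, where
\begin{equation}\label{eq:inv}
F(\gamma z,\gamma x)\,d(\gamma z)=F(z,x)\,dz\qquad(\gamma\in\GL_2(\Q)^+).
\end{equation}
They form a space $\cS$ on which $\GL_2(\Af)$ acts by right translation $R$. We have $\cS=\bigoplus_f\pi_f$, where $f$ runs over newforms and $\pi_f=\bigotimes'_p\pi_{f,p}$, with each $\pi_{f,p}$ irreducible and infinite-dimensional. If $f$ has level $N$, then $\pi_f^{U_1(N)}$ is a line, on which $\mat abcd\in U_0(N)$ acts by $\chi(a)$. The Hodge decomposition gives
\begin{equation}\label{eq:H1}
H^1(X_U,\C)=\bigoplus_f H_U[f],\qquad H_U[f]\simeq\pi_f^U\oplus\pi_f^U,
\end{equation}
compatibly with pull-backs and right translations.

Suppose that $U$ contains $\GL_2(\Z_\ell)$ for all $\ell\nmid N$. For $(n,N)=1$ the Hecke operator is
\begin{equation}\label{eq:Tn}
T_nF(z,x)=\sum_{\delta}F(z,x\delta_n^{-1}),\qquad \delta=\mat ab0d,\quad ad=n,\quad 0\leq b<d,
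\end{equation}
where $\delta_n\in\GL_2(\Af)$ equals $\delta$ at the primes dividing $n$ and is trivial elsewhere. The $T_n$ act on $H^1(X_U,\Z)$. They commute with pull-backs, push-forwards and right translations at the primes dividing $N$. By strong multiplicity one, $H_U[f]$ is their joint eigenspace with eigenvalues $a_n(f)$. In particular $\sigma\in\Aut(\C)$, acting on coefficients, carries $H_U[f]$ to $H_U[f^\sigma]$.

\subsection{Local representations}
Fix $f$, and let $q$ be as in \eqref{eq:q}. Put
\[
U'=\mat100q U(q)\mat100q^{-1}=\big\{\mat abcd\in U_0(q^2): a\equiv d\equiv1\!\!\pmod q\big\}.
\]
By \eqref{eq:q}, the group $U'$ fixes the line $\pi_f^{U_1(N)}$. Hence $\pi_f^{U(q)}\neq0$. This space is the tensor product over $p^m\|q$ of the spaces $V_p=\pi_{f,p}^{U(p^m)}$, and $V_p$ is a representation of $\GL_2(\Z/p^m\Z)$.

\begin{lemma}\label{lem:local}
Suppose that $p^m\|q$ with $m\geq1$.
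\begin{enumerate}
\item We have $\dim V_p\leq(2m+1)p^m$.
\item If $m=1$, then $V_p$ is multiplicity-free, $\dim V_p\leq p+1$, and every non-scalar element of $\GL_2(\F_p)$ has trace of absolute value at most $2$ on $V_p$.
\item If $m=1$ and $A_f$ is semistable at $p$, then $\dim V_p=p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we may count the vectors fixed by the $p$-component of $U'$. This group is the kernel of the homomorphism $\mat abcd\mapsto(a,d)\bmod p^m$ on $U_0(p^{2m})$. Its fixed vectors therefore split into eigenspaces for characters $\mu_1(a)\mu_2(d)$. The product $\mu_1\mu_2$ is determined by the central character, so at most $p^m$ pairs occur. Each eigenspace consists of $U_1(p^{2m})$-fixed vectors in a twist of $\pi_{f,p}$, and so has dimension at most $2m+1$ by \cite{Cas}.

For (2), we go through the classification of local representations \cite[\S\S9, 11, 14]{BH}. If $\pi_{f,p}$ is a principal series, then by the Iwasawa decomposition $V_p$ is induced from a character of the Borel subgroup of $\GL_2(\F_p)$. If $\pi_{f,p}$ is special, then $V_p$ is a twist of the Steinberg representation of $\GL_2(\F_p)$. If $\pi_{f,p}$ is supercuspidal, then it is compactly induced from a cuspidal representation $\tau$ of $\GL_2(\F_p)$, and Mackey's formula gives $V_p=\tau$, because $\tau$ has no non-zero vector fixed by a non-trivial unipotent subgroup. The three dimensions are $p+1$, $p$ and $p-1$. The other assertions can be read from the character table \cite[\S6]{BH}.

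In (3), inertia at $p$ acts unipotently and non-trivially on the Tate module of $A_f$. By local-global compatibility \cite{Car}, $\pi_{f,p}$ is then special.
\end{proof}

\section{Broad overview}
\subsection{The family}
For the rest of the paper $f$ is a fixed newform of level $N$, and $G=\GL_2(\Z/q\Z)$. Except in Section \ref{sec:deduce}, we write $g=\dim A_f$, and $s$ is the number of primes dividing $q$.

Let $\rho$ be the direct sum of the irreducible representations of $G$ that occur in $\pi_f^{U(q)}$, each taken once. Then $\rho=\bigotimes_{p\mid q}\rho_p$, where $\rho_p\subseteq V_p$, with equality if $p\|q$. Lemmas \ref{lem:cond} and \ref{lem:local} give
\begin{equation}\label{eq:dim}
\dim\rho\ll_\eps q^{1+\eps},\qquad \dim\rho\ll_g\Psi(A_f),\qquad q\ll_g\Psi(A_f).
\end{equation}
Define
\[
\cF=\big\{\text{newforms }f'\text{ of level dividing }N:\ \Hom_G(\rho,\pi_{f'}^{U(q)})\neq0\big\}.
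\]
For $f'\in\cF$ other than $f$, let $n(f')$ be the least positive integer $n$ prime to $N$ with $a_n(f')\neq a_n(f)$. Finally, set
\[
\Sigma(f)=\sum_{f'\in\cF,\ f'\neq f}\log n(f').
\]

\begin{theorem}\label{thm:precise}
We have $h(A_f)\ll g\,(\log q+\Sigma(f))$, with an absolute implied constant.
\end{theorem}

We prove this in Section \ref{sec:heights}. Sections \ref{sec:family} and \ref{sec:key} establish the following estimates.

\begin{lemma}\label{lem:key}
We have $\Sigma(f)\ll_\eps q^{1+\eps}$ and $\Sigma(f)\ll_g\Psi(A_f)\log(1+s)$.
\end{lemma}

\subsection{Deduction of the main results}\label{sec:deduce}
Theorem \ref{thm:newform} follows from Theorem \ref{thm:precise} and the first bound of Lemma \ref{lem:key}.

Now let $A$ be as in Theorem \ref{thm:main}. By Theorem \ref{thm:mod}, it is isogenous to a product $B$ of at most $g$ varieties $A_f$. Each factor has good, respectively semistable, reduction wherever $A$ does. Thus it has at most $s$ bad primes, and $\Psi(A_f)\leq\Psi(A)$. Theorem \ref{thm:precise}, the second bound of Lemma \ref{lem:key} and \eqref{eq:dim} give $h(B)\ll_g\Psi(A)\log(1+s)$. Lemma \ref{lem:isog} transfers this bound to $A$.

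\section{From heights to Hecke operators}\label{sec:heights}
In this section $X=X_1(N)$, $H=H^1(X,\Z)$ and $H[f']=H_{U_1(N)}[f']$. Theorem \ref{thm:precise} is the combination of the next two lemmas.

\subsection{An integral projector}
\begin{lemma}\label{lem:proj}
There is an element $t\in\End(H)\otimes\cO_K$ that annihilates $H[f']$ for all $f'\neq f$, and acts on $H[f]$ by a non-zero scalar $\eta\in\cO_K$ satisfying
\[
\log|\sigma(\eta)|\ll\log q+\Sigma(f)\qquad\text{for all }\sigma:K\to\C .
\]
\end{lemma}
\begin{proof}
The space $H_{U(q)}[f]$ is cut out by the equations $T_n=a_n(f)$, so it is defined over $K$. By \eqref{eq:H1}, the character of $\pi_f^{U(q)}$ therefore takes values in $K$, and $\Aut(\C/K)$ permutes the irreducible constituents $\tau$ of $\rho$. Hence the function $\theta(x)=\sum_{\tau}\dim(\tau)\Tr\tau(x)$ on $G$ takes values in $\cO_K$. The operator
\[
\Theta=\sum_{x\in G}\theta(x^{-1})R(x)\in\End\big(H^1(X_{U(q)},\Z)\big)\otimes\cO_K
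\]
is $|G|$ times the projector onto the sum of the $\tau$-isotypic components. So it acts on $H_{U(q)}[f]$ by $|G|$, and a newform $f'$ of level dividing $N$ lies in $\cF$ exactly when $\Theta$ is non-zero on $H_{U(q)}[f']$. As $\Theta$ is defined over $K$, it follows that $\cF$ is stable under $\Aut(\C/K)$.

We now move $\Theta$ to $X$. Right translation identifies $X_{U(q)}$ with $X_{U'}$, compatibly with the $T_n$. Let $\alpha$ and $\beta$ be the natural maps from $X_{U_1(N)\cap U'}$ to $X$ and to $X_{U'}$. Each has constant degree, and this degree is at most $q^8$ because $U(q^2)\subseteq U_1(N)\cap U'$. Put
\[
t_0=\alpha_*\beta^*\,\Theta\,\beta_*\alpha^*\in\End(H)\otimes\cO_K .
\]
This commutes with the $T_n$, and annihilates $H[f']$ unless $f'\in\cF$. If $v\in H[f]$, then $\alpha^*v$ is fixed by $U'$, so $\alpha^*v=\beta^*w$ for some $w\in H_{U'}[f]$. Consequently $t_0v=\eta_0v$, where $\eta_0=|G|\deg\alpha\deg\beta\leq q^{20}$.

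It remains to remove the other members of $\cF$. Let $O$ be an orbit of $\Aut(\C/K)$ on $\cF\smallsetminus\{f\}$. The integer $n=n(f')$ is the same for all $f'\in O$, and so is the minimal polynomial $P_O\in\cO_K[T]$ of $a_n(f')$ over $K$. Write $n_O$ for this integer. We have $\deg P_O\leq|O|$. Also $P_O(a_n(f))\neq0$, since $P_O$ is irreducible and $a_n(f)$ is an element of $K$ different from $a_n(f')$. All conjugates of $a_n(f)$ and $a_n(f')$ have absolute value at most $2n$, by the Weil bound, so all conjugates of $P_O(a_n(f))$ have absolute value at most $(4n)^{|O|}$. Therefore
\[
t=t_0\prod_OP_O(T_{n_O}),\qquad \eta=\eta_0\prod_OP_O(a_{n_O}(f))
\]
have the required properties, since $n_O\geq2$.
\end{proof}

\subsection{The height}
\begin{lemma}\label{lem:height}
With $\eta$ as in Lemma \ref{lem:proj}, we have $h(A_f)\leq\frac12\log|\Nm_{K/\Q}\eta|+O(g\log N)$.
\end{lemma}
\begin{proof}
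We use the model $X_\mu(N)$ of $X$ over $\Q$, on which the cusp $\infty$ is rational. Let $\phi:X\to A_f$ be the parametrization with $\phi(\infty)=0$. Put $\Lambda=\phi^*H^1(A_f,\Z)$ and $V=\Lambda\otimes\Q$. Then $V\otimes\C=\bigoplus_\sigma H[f^\sigma]$, where $\sigma$ runs over the embeddings of $K$. We have $\Lambda=H\cap V$, because the map from the Jacobian to $A_f$ has connected kernel.

The cup product is unimodular on $H$. The orthogonal complement $V^\perp$ of $V$ corresponds to the sum of the remaining spaces $H[f']$, since distinct Hecke eigenspaces of cusp forms are Petersson-orthogonal. Hence the dual lattice $\Lambda^\#\subset V$ is the projection of $H$ along $V^\perp$. Write $[\Lambda^\#:\Lambda]=D^2$, so that $D^2$ is the determinant of the cup product on $\Lambda$.

The trace $u=\sum_\sigma\sigma(t)$ lies in $\End(H)$. It vanishes on $V^\perp$, and acts on the plane $H[f^\sigma]$ by $\sigma(\eta)$. Thus $u(\Lambda^\#)=u(H)\subseteq\Lambda$ and $\det(u|_V)=(\Nm_{K/\Q}\eta)^2$, which gives
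\begin{equation}\label{eq:D}
D\leq|\Nm_{K/\Q}\eta| .
\end{equation}

Let $\omega_1,\dots,\omega_g$ be a basis of the N\'eron differentials of $A_f$. Let $P$ be the matrix that expresses $\omega_1,\dots,\omega_g,\overline\omega_1,\dots,\overline\omega_g$ in a basis of $H^1(A_f,\Z)$, so that $|\det P|=e^{-2h(A_f)}$. Define
\[
\Gamma=\Big(i\int_X\phi^*\omega_j\wedge\overline{\phi^*\omega_k}\Big)_{j,k}.
\]
Computing the determinant of the cup product in the two bases, we find $\det\Gamma=D|\det P|$, that is,
\begin{equation}\label{eq:hformula}
2h(A_f)=\log D-\log\det\Gamma .
\end{equation}

We finish by bounding $\det\Gamma$ from below. The curve $X_\mu(N)$ has a smooth model over $\Z$ in which the Tate curve describes the completion along $\infty$. By the N\'eron mapping property, a non-zero N\'eron differential $\omega$ therefore pulls back to $2\pi iF(z)\,dz$, where $F=\sum b_ne^{2\pi inz}$ has integer coefficients; see \cite[\S6.1]{CES}. By the valence formula, $b_n\neq0$ for some $n\leq N^2$. An orbit of $\SL_2(\Z)$ meets the region $0\leq x<1$, $y>1/n$ in $O(n)$ points \cite[Lem.\ 2.10]{Iwa}. Parseval's identity now gives
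\[
i\int_X\phi^*\omega\wedge\overline{\phi^*\omega}\gg\frac1n\int_{1/n}^\infty b_n^2e^{-4\pi ny}\,dy\gg\frac1{n^2}\geq\frac1{N^4}.
\]
The matrix $\Gamma$ is real, as one sees from the symmetry $z\mapsto-\overline z$. Minkowski's theorem then shows that $\det\Gamma\geq(c/(gN^4))^g$ for an absolute constant $c>0$. Since $g\leq N^2$, the lemma follows from \eqref{eq:D} and \eqref{eq:hformula}.
\end{proof}

\section{Bounds on the family}\label{sec:family}
\subsection{Manin symbols}
The curve $X_{U(q)}$ is the compactification of $\SL_2(\Z)\backslash(\mathbb H\times G)$. For $F\in\cS^{U(q)}$ define a function on $G$ by
\[
I_F(x)=\int_0^{i\infty}F(z,x)\,dz .
\]
By \eqref{eq:inv}, for $\gamma\in\SL_2(\Z)$ we have
\begin{equation}\label{eq:edge}
\int_{\gamma0}^{\gamma\infty}F(z,x)\,dz=I_F(\gamma^{-1}x).
\end{equation}
The next lemma is Manin's continued fraction argument \cite{Man}, written for this curve.

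\begin{lemma}\label{lem:manin}
The map $F\mapsto I_F$ is injective. For each $n$ prime to $q$, there is a finite set $\cM_n$ of integer matrices of determinant $n$ such that
\[
I_{T_nF}(x)=\sum_{M\in\cM_n}I_F(Mx),
\]
and such that
\begin{enumerate}
\item $|\cM_n|\ll\log(2n)\sum_{d\mid n}d$, and the entries of every $M\in\cM_n$ are $O(n^2)$;
\item the elements of $\cM_n$ are distinct up to sign;
\item if $n=\ell^2$ with $\ell$ prime, then exactly one element of $\cM_n$ is divisible by $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every closed loop on $X_{U(q)}$ is homologous to the image of a path between two cusps of some $\mathbb H\times\{x\}$. Such a path is a sum of paths from $\gamma0$ to $\gamma\infty$ with $\gamma\in\SL_2(\Z)$. So if $I_F=0$, then all periods of $F$ vanish by \eqref{eq:edge}, and $F=0$.

Lift $x$ to an element of $\GL_2(\widehat\Z)$ that is trivial at the primes dividing $n$. For $\delta$ as in \eqref{eq:Tn}, the element $\delta x\delta_n^{-1}$ lies in $\GL_2(\widehat\Z)$ and reduces to $\delta x$ modulo $q$. Hence \eqref{eq:inv} gives
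\[
I_{T_nF}(x)=\sum_\delta\int_{b/d}^{i\infty}F(z,\delta x)\,dz .
\]
Break the path from $b/d$ to $\infty$ at the convergents of $b/d$. This writes it as a sum of $O(\log2n)$ paths from $\gamma_j0$ to $\gamma_j\infty$, where the $\gamma_j\in\SL_2(\Z)$ have entries at most $n$ in absolute value and the points $\gamma_j0$ are distinct. By \eqref{eq:edge}, we may take $\cM_n$ to consist of all the matrices $\gamma_j^{-1}\delta$. Property (1) is clear. Property (2) holds because the cosets $\SL_2(\Z)\delta$ are distinct. In (3) only $\delta=\mat\ell00\ell$ is relevant, and it gives a single path.
\end{proof}

For $(n,q)=1$ put
\[
B_n=\sum_{M\in\cM_n}\rho(M).
\]

\begin{lemma}\label{lem:functionals}
There are linearly independent linear forms $\lambda_{f'}$, $f'\in\cF$, on the space of $\rho$ such that $\lambda_{f'}\circ B_n=a_n(f')\lambda_{f'}$ for all $n$ prime to $q$. In particular, $|\cF|\leq\dim\rho$.
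\end{lemma}
\begin{proof}
To $\iota\in\Hom_G(\rho,\cS^{U(q)})$ attach the linear form $\lambda_\iota(v)=I_{\iota(v)}(1)$. Then $I_{\iota(v)}(x)=\lambda_\iota(\rho(x)v)$. By Lemma \ref{lem:manin}, the map $\iota\mapsto\lambda_\iota$ is injective, and $\lambda_{T_n\iota}=\lambda_\iota\circ B_n$. For each $f'\in\cF$ choose a non-zero $\iota$ with image in $\pi_{f'}$. These maps are linearly independent, since $\cS$ is the direct sum of the $\pi_{f'}$.
\end{proof}

\subsection{Amplification}
For $y\geq1$ let $\cF(y)=\{f'\in\cF\smallsetminus\{f\}:n(f')>y\}$.

\begin{lemma}\label{lem:amp}
For all $y\geq1$ we have
\[
|\cF(y)|\ll_g\min(1,s^2y^{-1/3})\dim\rho+2^sy^6 .
\]
\end{lemma}
\begin{proof}
Since $|\cF(y)|\leq\dim\rho$, it suffices to prove that $|\cF(y)|\ll_g y^{-1/3}\dim\rho+2^sy^6$ for $y\geq Cs^4$, where $C$ is a large absolute constant. Let $L=\frac12\sqrt y$, and let $\cL$ be the set of primes in $(L,2L]$ that do not divide $q$. By Chebyshev's estimate, $|\cL|\gg L/\log L$.

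For $\ell\in\cL$ we have $a_\ell(f)^2-a_{\ell^2}(f)=\chi(\ell)\ell$. So we can choose $n\in\{\ell,\ell^2\}$ with $|a_n(f)|\geq\frac12\sqrt n$. Let $\cN$ be the set of these choices, one for each $\ell$, and put
\[
B=\sum_{n\in\cN}\frac{B_n}{a_n(f)}.
\]
Every $n\in\cN$ is at most $y$, so $\lambda_{f'}\circ B=|\cL|\lambda_{f'}$ for all $f'\in\cF(y)$. Give $\rho$ a $G$-invariant inner product. Computing the Hilbert--Schmidt norm in an orthonormal basis that begins with a basis of the span of these $\lambda_{f'}$, we get
\begin{equation}\label{eq:HS}
|\cF(y)|\,|\cL|^2\leq\Tr(BB^*)\leq\sum_{n,n'\in\cN}\frac4{\sqrt{nn'}}\sum_{M\in\cM_n}\sum_{M'\in\cM_{n'}}\big|\Tr\rho(MM'^{-1})\big| .
\end{equation}

Consider first the terms in which $M$ and $M'$ are proportional over $\Q$. Here we bound the trace by $\dim\rho$. If $n=n'$, then $M=M'$ by Lemma \ref{lem:manin}(2), and these terms contribute $O(|\cL|\log L\cdot\dim\rho)$. If $n\neq n'$, then comparing determinants shows that $n=\ell^2$, $n'=\ell'^2$ and $\ell M'=\pm\ell'M$. Thus $\ell\mid M$ and $\ell'\mid M'$, and by Lemma \ref{lem:manin}(3) there is at most one such term for each $(n,n')$. These terms contribute $O(|\cL|^2L^{-2}\dim\rho)=O(\dim\rho)$.

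In the remaining terms, $n'MM'^{-1}=\mat abcd$ is a non-scalar integer matrix with entries $O(L^8)$. A prime modulo which it is scalar divides each of $b$, $c$ and $a-d$, and one of these is non-zero. So the product of all such primes is $O(L^8)$. For $p\|q$, Lemma \ref{lem:local}(2) bounds the trace on $\rho_p$ by $2p$ if the matrix is scalar modulo $p$, and by $2$ otherwise. The primes with $p^2\mid q$ contribute a factor $O_g(1)$, by Lemmas \ref{lem:cond} and \ref{lem:local}(1). Hence
\[
\Tr\rho(MM'^{-1})\ll_g2^sL^8 .
\]
Since $\sum_{n\in\cN}|\cM_n|n^{-1/2}\ll|\cL|L\log L$, these terms contribute $O_g(2^sL^{11}|\cL|^2)$.

Inserting these estimates in \eqref{eq:HS}, we conclude that
\[
|\cF(y)|\ll_g\frac{(\log L)^2}{L}\dim\rho+2^sL^{11}\ll y^{-1/3}\dim\rho+2^sy^6.\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}
Let $f'\in\cF\smallsetminus\{f\}$. The series $\sum_{(n,N)=1}(a_n(f)-a_n(f'))e^{2\pi inz}$ is a cusp form of weight two on $\Gamma_1(N^2)$, and it is non-zero by strong multiplicity one. The valence formula gives $n(f')\leq N^4\leq q^8$. By Lemma \ref{lem:functionals} and \eqref{eq:dim},
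\[
\Sigma(f)\leq8\dim\rho\cdot\log q\ll_\eps q^{1+\eps},
\]
which is the first bound.

For the second, write
\[
\Sigma(f)=\int_1^{q^8}|\cF(y)|\,\frac{dy}y,
\]
and set $Y=(s^2\log q)^3$. By Lemma \ref{lem:amp}, the range $y\leq Y$ contributes
\[
\ll_g\dim\rho\int_1^\infty\min(1,s^2y^{-1/3})\,\frac{dy}y+2^sY^6\ll\dim\rho\cdot\log(1+s)+2^sY^6 .
\]
The function $|\cF(y)|$ is non-increasing, so the range $y>Y$ contributes at most
\[
8\log q\cdot|\cF(Y)|\ll_g\dim\rho+2^sY^6\log q .
\]
Finally, $s\ll\log q$ and $2^s\ll q^{1/2}$, so that $2^sY^6\log q\ll q$. Together with \eqref{eq:dim}, this gives
\[
\Sigma(f)\ll_g\dim\rho\cdot\log(1+s)+q\ll_g\Psi(A_f)\log(1+s),
\]
as required. \qed

\end{document}
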